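# One Wasserstein GAN is Minimax Optimal at All Scales, without Geometric Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the push-forward of the uniform law on the torus $\mathbb T^d$ by an arbitrary $(\beta+1)$-Hölder map, which may degenerate or intersect itself. We build a single GAN, from explicit classes of polynomial size, whose risk in the $\gamma$-Hölder Integral Probability Metric (IPM) is minimax up to a constant for every $\gamma>0$ except one value $\gamma_0<1$. The rate is $n^{-\frac{(\beta+1)\gamma}{d}}\vee n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-\frac12}$. At $\gamma=d/2$ it is multiplied by $\log n$ for odd $d$ and by $\sqrt{\log n}$ for even $d$. At $\gamma_0$ the GAN loses at most a factor $\log n$, and some power of $\log n$ is unavoidable when $d\ge2$. The results extend to an unknown latent density, so the upper bounds also hold on closed manifolds of any topology. When $\beta+1\le d/2$, a polynomial-time algorithm attains all the rates up to a factor $(\log n)^3$.

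## 1. Introduction

Suppose that we observe an i.i.d. sample $X_1,\dots,X_n$ from an unknown law $\mu$ on $\mathbb R^p$ and want to generate new points from a law close to $\mu$. A Wasserstein GAN (Arjovsky et al., 2017) draws uniform latent points $U_1,\dots,U_m$ in $\mathbb T^d$, solves

$$\min_{g\in\mathcal G}\ \sup_{D\in\mathcal D}\ \frac1n\sum_{i=1}^nD(X_i)-\frac1m\sum_{i=1}^mD(g(U_i)),\tag{1.1}$$

and returns the image of the uniform law by the selected generator.

Stéphanovitch, Aamari and Levrard (2024), hereafter [SAL], showed that (1.1) is minimax up to powers of $\log n$ when $\mu$ is generated by a $(\beta+1)$-Hölder map $g^\star$. Their main result, Theorem 5.8, uses explicit networks and covers all Hölder IPMs of order $\gamma\in[1,\beta+1]$ at once. It requires $g^\star$ to be an embedding, with lower bounds on its differential and on the reach of its image.

These conditions enter through the interpolation inequality $d_\gamma\lesssim d_\eta^{(\beta+\gamma)/(\beta+\eta)}$ between IPMs of orders $1\le\gamma\le\eta$, which holds up to logarithms ([SAL]; Stéphanovitch, 2024). Without them the inequality is false. Indeed, the laws generated by $0$ and by $t\cos(2\pi u_1)e_1$ satisfy $d_1\asymp t$ and $d_2\lesssim t^2$. We therefore take another route, and give each spatial scale its own discriminators and its own weight.

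### Main contributions

- We remove the geometric conditions and the superfluous logarithms, and reach the range $\gamma<1$, with one explicit GAN (Theorem 4.3). A variant adapts to $\beta$ (Corollary 4.4).
- We prove matching lower bounds, including the exact logarithm at $\gamma=d/2$ (Theorem 5.1).
- For $\beta+1\le d/2$, we give an estimator that provably runs in polynomial time (Theorem 2.2).

### Organization of the paper

Section 2 states the results and compares them with earlier work. Section 3 introduces the spline tools. Section 4 builds and analyses the GAN. Section 5 treats lower bounds and computation. The longer proofs are in the appendices.

## 2. Main results and comparison with other works

### 2.1. Notation

Let $n\ge2$, $1\le d\le p$, $\beta>0$, $s=\beta+1$ and $K>1$. The space $\mathcal H^\eta$ consists of the functions with bounded continuous derivatives up to order $\lfloor\eta\rfloor$, those of top order being $(\eta-\lfloor\eta\rfloor)$-Hölder if $\eta\notin\mathbb N$. Its ball of radius $K$ is $\mathcal H^\eta_K$. We write $\xi(f)=\int f\,d\xi$ and

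$$d_\gamma(\mu,\nu)=\sup_{f\in\mathcal H^\gamma_1(\mathbb R^p)}(\mu-\nu)(f).$$

On a bounded set, $d_1$ is equivalent to the Wasserstein distance $W_1$. The uniform law on $\mathbb T^d$ is $\lambda$. The empirical measures of the $X_i$ and of the $U_i$ are $\mu_n$ and $\lambda_m$. Constants, including those in $\lesssim$ and $\asymp$, depend only on the model parameters and on $\gamma$.

### 2.2. Overview of the results

**Model 1.** $\mu=g^\star_\#\lambda$ for some $g^\star\in\mathcal H^s_K(\mathbb T^d,\mathbb R^p)$. In this model we set $\alpha=\beta$.

**Model 2.** $\mu=g^\star_\#(\zeta^\star\lambda)$, where $g^\star\in\mathcal H^s_K(\mathbb T^d,\mathbb R^p)$, $\zeta^\star\in\mathcal H^\alpha_K(\mathbb T^d)$ is a probability density, and $0<\alpha\le\beta$.

Model 1 is the general push-forward model of [SAL]. Model 2 contains it. For $K$ large, Model 2 also contains the $\alpha$-Hölder densities on closed $\mathcal H^s$ submanifolds with a uniformly controlled atlas: take a partition of unity and place the chart domains in disjoint parts of the torus. These densities may vanish.

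Let $\mathcal R_n(\gamma)=\inf_{\hat\mu}\sup_\mu\mathbb E\,d_\gamma(\hat\mu,\mu)$ be the minimax risk over the model under study. Put

$$v_n(\gamma)=n^{-\frac{s\gamma}{d}}\vee n^{-\frac{\alpha+\gamma}{2\alpha+d}}\vee n^{-\frac12},\qquad \gamma_0=\frac d{2s+d},$$

$$\ell_n(\gamma)=\begin{cases}1&\text{if }\gamma\ne d/2,\\ \log n&\text{if }\gamma=d/2\text{ and }d\text{ is odd},\\ \sqrt{\log n}&\text{if }\gamma=d/2\text{ and }d\text{ is even}.\end{cases}$$

**Theorem 2.1.** *In each of Models 1 and 2, the GAN estimator $\hat\mu$ of Section 4, which does not depend on $\gamma$, satisfies*

$$\sup_\mu\mathbb E\,d_\gamma(\hat\mu,\mu)\ \asymp\ \mathcal R_n(\gamma)\ \asymp\ \ell_n(\gamma)\,v_n(\gamma)$$

*for every $\gamma>0$ with $(\alpha,\gamma)\neq(\beta,\gamma_0)$. In the remaining case,*

$$v_n(\gamma_0)(\log n)^{\frac{s}{2s+d}\mathbf 1_{\{d\ge2\}}}\ \lesssim\ \mathcal R_n(\gamma_0)\ \le\ \sup_\mu\mathbb E\,d_{\gamma_0}(\hat\mu,\mu)\ \lesssim\ v_n(\gamma_0)\log n .$$

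Since $\gamma_0<1$, the theorem is sharp for all $\gamma\ge1$. When $\alpha<\beta$, it is sharp for all $\gamma>0$. It follows from Theorems 4.3 and 5.1.

**Theorem 2.2.** *In Model 1 with $\beta+1\le d/2$, there is a finitely supported estimator $\tilde\mu$, computable in time $n^{C}$, such that $\sup_\mu\mathbb E\,d_\gamma(\tilde\mu,\mu)\lesssim(\log n)^3v_n(\gamma)$ for all $\gamma>0$.*

### 2.3. Comparison with other works

- **GAN estimators.** Besides their main theorem, [SAL, Theorem 4.1] treat all of Model 1 for one $\gamma$ at a time. As in Chae (2022), the discriminators are then optimal potentials between pairs of generators, and are not explicit. Stéphanovitch (2024, 2025) obtains simultaneous optimality for $\gamma\ge1$ on general closed manifolds, up to logarithms and for densities bounded below. The second paper does so with an adversarial generative method.
- **Minimax rates.** Tang and Yang (2023) found the rate $v_n(\gamma)$ on manifolds, up to logarithms, with an estimator that depends on $\gamma$. Divol (2022) has Wasserstein rates on manifolds with no logarithm for $d\ge3$. Park, Moon and Kim (2026) proved the lower bound $\sqrt{\log n/n}$ for planar Besov densities in $W_1$, which is the analogue of our case $d=2$, $\gamma=1$.

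| Reference | Geometry required | Orders $\gamma$ | Simultaneous in $\gamma$ | Gap to lower bound |
|---|---|---|---|---|
| Tang and Yang (2023) | manifold | $(0,\infty)$ | no | polylog |
| [SAL], Theorem 4.1 | none | $[1,\beta+1]$ | no | polylog |
| [SAL], Theorem 5.8 | embedded torus | $[1,\beta+1]$ | yes | polylog |
| Stéphanovitch (2024, 2025) | manifold | $[1,\infty)$ | yes | polylog |
| Theorem 2.1 | none | $(0,\infty)$ | yes | constant, except at $\gamma_0$ |

Our fine-scale discriminators are a smooth version of the pairwise tests of Yatracos (1985). Bounding an IPM scale by scale is also classical; see for instance Kloeckner (2018).

## 3. Preliminary tools

We use standard empirical process inequalities as found in Boucheron et al. (2013).

### 3.1. Splines and the error at one scale

Fix an integer $N\ge(s\vee d/2)+2$. Let $B$ be the tensor-product cardinal B-spline of order $N$, in dimension $d$ or $p$, and let $B_{jk}(x)=B(2^jx-k)$. For each $j$, these functions form a nonnegative partition of unity with bounded overlap. The spaces $V_j=\{\sum_kc_kB_{jk}:c\in\ell^\infty\}$ increase with $j$.

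**Lemma 3.1** (quasi-interpolation; DeVore and Lorentz, 1993, Chapter 5; DeVore and Popov, 1988). *There are linear projectors $\mathsf Q_j$ onto $V_j$, commuting with integer translations, such that the coefficients of $\mathsf Q_jf$ are bounded by $C\|f\|_\infty$, and*

$$\|f-\mathsf Q_jf\|_\infty\le C2^{-j\eta}\|f\|_{\mathcal H^\eta}\ \ (0<\eta\le N),\qquad\|\mathsf Q_jf\|_{\mathcal H^k}\le C\|f\|_{\mathcal H^k}\ \ (k=1,\dots,N-2).$$

Since $\mathsf Q_jf-\mathsf Q_{j-1}f=\mathsf Q_j(f-\mathsf Q_{j-1}f)$, every $f\in\mathcal H_1^\eta$ has a uniformly convergent expansion $\sum_{j\ge0}\sum_kc_{jk}B_{jk}$ with $|c_{jk}|\le C2^{-j\eta}$. For a signed measure $\xi$, set $\|\xi\|_j=\sum_k|\xi(B_{jk})|$. Then

$$d_\gamma(\mu,\nu)\le C\sum_{j\ge0}2^{-j\gamma}\|\mu-\nu\|_j\qquad(0<\gamma\le N).\tag{3.1}$$

For $\gamma>N$ we have $d_\gamma\le Cd_N$ and $v_n(\gamma)=v_n(N)$. It therefore suffices to prove upper bounds for $\gamma\le N$.

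### 3.2. Spline generators

For $l\in\mathbb N_0\cup\{\infty\}$, let $\mathcal S^\eta_l$ be the set of periodic functions

$$\sum_{i=0}^l\sum_{k\in\mathbb Z^d}\theta_{i,\,k\bmod2^i}B_{ik},\qquad|\theta_{i,k}|\le A2^{-i\eta}.$$

Choose the constant $A$ so that, for $\eta\in\{\alpha,s\}$, every $f\in\mathcal H_K^\eta(\mathbb T^d)$ has such an expansion with $A/2$ in place of $A$, and with all partial sums within $A/2$ of $f$. We write $f^{[l]}$ for the truncation of an expansion at level $l$.

**Lemma 3.2.** *Every $f\in\mathcal S^\eta_\infty$ satisfies $\|f\|_\infty\le C$ and $\|f-f^{[l]}\|_\infty\le C2^{-l\eta}$. The elements of $\mathcal S_l^\eta$ are $C2^l$-Lipschitz. For $0<t\le1$, the class $\mathcal S_l^\eta$ has a uniform $t2^{-l\eta}$-net of log-cardinality at most $C2^{ld}\log(2/t)$.*

*Proof.* The first claims follow by summing over levels. For the last, round the $2^{id}$ coefficients of level $i$ to precision $t2^{-l\eta}2^{i-l-1}$. The log-cardinality is then at most $C\sum_{i\le l}2^{id}(\log(2/t)+l-i)$. ∎

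Let $\mathcal G_l$ be the set of pairs $G=(g,\zeta)$ with $g\in(\mathcal S_l^s)^p$ and $\zeta\in\mathcal S^\alpha_l$. In Model 1 we impose $\zeta\equiv1$ throughout. The true pair $G^\star$ belongs to $\mathcal G_\infty$. Put $P_G=g_\#(\zeta\lambda)$ and $P^m_G=g_\#(\zeta\lambda_m)$. These measures live on $\Omega=[-2A,2A]^p$. Let $I_j$ be the box of indices $k$ for which $B_{jk}$ is not identically zero on $\Omega$.

A function $\sum_kc_kB_{jk}$ with $|c_k|\le1$ is bounded by $1$ and $C2^j$-Lipschitz. Hence

$$\|P_G-P_{G'}\|_j\le C2^j\|g-g'\|_\infty+\|\zeta-\zeta'\|_\infty .\tag{3.2}$$

## 4. A GAN that controls every scale

### 4.1. Generators and discriminators

Let $J_0=\lfloor\frac{\log_2n}{2\alpha+d}\rfloor$ and $J_1=\lfloor\frac sd\log_2n\rfloor$. The accuracy we aim for at scale $2^{-j}$ is

$$\rho_j=\begin{cases}(2^{jd}/n)^{1/2}&\text{if }j\le J_0,\\ n^{-\frac{\alpha}{2\alpha+d}}\vee2^{j\gamma_0}n^{-\frac s{2s+d}}&\text{if }J_0<j\le J_1,\\ 1&\text{if }j>J_1.\end{cases}$$

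For $J_0<j\le J_1$, let $l_j$ be the least integer with $2^{l_jd}\ge n\rho_j^2$. The two terms defining $\rho_j$ give

$$2^{-l_j\alpha}\le\rho_j,\qquad2^{j-l_js}\le\rho_j,\qquad2^{l_jd}\asymp n\rho_j^2.\tag{4.1}$$

Set $\varepsilon=n^{-s/d-1/2}$, so that $\varepsilon\le2^{-j}\rho_j$ for $j\le J_1$. Set $L=\lceil\alpha^{-1}\log_2(1/\varepsilon)\rceil$, which is at least every $l_j$. Draw $m=\lceil(2^L/\varepsilon)^{d+2}\rceil$ latent points, independently of the data.

The generator class $\mathcal G$ consists of the pairs in $\mathcal G_L$ for which $\zeta$ is a probability density. There are three kinds of discriminators.

- **Coarse scales.** For $j\le J_0$, let $\mathcal D_j=\{\sum_{k\in I_j}c_kB_{jk}:|c_k|\le1\}$.
- **Fine scales.** For $J_0<j\le J_1$, let $\omega_{jk}(x)=(1+|2^jx-k|^2)^{-p}$. The class $\mathcal D_j$ consists of the functions

$$D_{G,G'}=\sum_{k\in I_j}\tanh\Big(\frac{t_k(G,G')}{\rho_j}\Big)B_{jk},\qquad t_k(G,G')=\frac{(P^m_G-P^m_{G'})(B_{jk})}{\lambda_m(\omega_{jk}\circ g+\omega_{jk}\circ g')},\tag{4.2}$$

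  for $G,G'\in\mathcal G_{l_j}$.
- **The critical order.** If $d$ is even, let $j_*=\lceil d^{-1}\log_2n\rceil$ and $\rho_*=\sqrt{\log n/n}$. The class $\mathcal D_*$ is the unit ball of $\mathrm{span}(B_{j_*k}:k\in I_{j_*})$ for the norm of $\mathcal H^{d/2}(\Omega)$.

Let $\mathcal D=\bigcup_j\rho_j^{-1}\mathcal D_j$, where $j$ runs over $0,\dots,J_1$, and also over $*$ if $d$ is even. This class is symmetric. Define

$$\mathcal L(G)=\sup_{D\in\mathcal D}\ \frac1n\sum_{i=1}^nD(X_i)-\frac1m\sum_{i=1}^m\zeta(U_i)D(g(U_i)).$$

Our estimator is $\hat\mu=P_{\hat G}$, for any measurable $\hat G\in\mathcal G$ with $\mathcal L(\hat G)\le\inf_{\mathcal G}\mathcal L+1$. In Model 1 this is problem (1.1), and a common rescaling makes all the discriminators $1$-Lipschitz.

Every generator and discriminator is a spline sum of polynomial size, and hence exactly a ReQU network (Belomestny et al., 2023). In (4.2), the output weights are explicit smooth functions of only $O(n\rho_j^2)$ box-constrained parameters. This weight sharing is what allows the discriminator to look at very fine scales without overfitting.

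### 4.2. The upper bound

**Lemma 4.1.** *We have $\mathbb E\sup_{D\in\mathcal D}|(\mu_n-\mu)(D)|\le C$.*

The proof is in Appendix A.1. Comparing masses on cubes of side about $m^{-1/(d+2)}$ gives $\mathbb EW_1(\lambda_m,\lambda)\le Cm^{-1/(d+2)}$. Therefore

$$Z=1+\sup_{D\in\mathcal D}|(\mu_n-\mu)(D)|+2^L\varepsilon^{-1}W_1(\lambda_m,\lambda)\quad\text{satisfies}\quad\mathbb EZ\le C.$$

**Proposition 4.2.** *There is a deterministic $\bar G\in\mathcal G$, uniformly within $C\varepsilon$ of $G^\star$, with $\mathcal L(\bar G)\le CZ$. Moreover, every $G\in\mathcal G$ satisfies*

$$\|P_G-\mu\|_j\le C(\mathcal L(G)+Z)\rho_j\quad\text{for all }j\ge0,$$

*and $d_{d/2}(P_G,\mu)\le C(\mathcal L(G)+Z)\rho_*$ if $d$ is even.*

*Proof.* On $\Omega$, each $D\in\mathcal D$ has supremum and Lipschitz constant at most $C/\varepsilon$. The same holds for $\rho_j^{-1}\sum_kc_kB_{jk}$ when $j\le J_1$ and $|c_k|\le1$. For $G\in\mathcal G_L$ and any such function $D$, the product $\zeta\cdot D\circ g$ is $C2^L/\varepsilon$-Lipschitz. Thus

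$$\sup_{D\in\mathcal D}|(P_G^m-P_G)(D)|\le CZ,\qquad\|P_G^m-P_G\|_j\le CZ\rho_j\quad(j\le J_1).\tag{4.3}$$

Take $\bar g=g^{\star[L]}$, and let $\bar\zeta$ be the normalization of $\zeta^{\star[L]}+\|\zeta^\star-\zeta^{\star[L]}\|_\infty$. This function is nonnegative with integral at least $1$, so $\bar G\in\mathcal G$ by the choice of $A$. It lies within $C\varepsilon$ of $G^\star$, which gives $|(P_{\bar G}-\mu)(D)|\le C$ on $\mathcal D$. Hence $\mathcal L(\bar G)\le CZ$.

Now fix $G\in\mathcal G$ and write $T=\mathcal L(G)+Z$. By (4.3),

$$|(P_G-\mu)(D)|\le CT\rho_j\qquad\text{for all }D\in\mathcal D_j.\tag{4.4}$$

This is the claim for $j\le J_0$. The claim is trivial for $j>J_1$. The bound on $d_{d/2}$ follows from (4.4) for $\mathcal D_*$, on replacing $f\in\mathcal H_1^{d/2}$ by $\mathsf Q_{j_*}f$ at a cost $Cn^{-1/2}$.

Finally, let $J_0<j\le J_1$. Let $G_1$ and $G_2$ be the truncations of $G$ and $G^\star$ at level $l_j$, and put $\xi=P^m_{G_1}-P^m_{G_2}$. By (3.2), (4.1) and (4.3),

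$$\|\xi-(P_G-\mu)\|_j\le CT\rho_j.\tag{4.5}$$

The denominators in (4.2) sum to at most $C$, because $\sum_k\omega_{jk}\le C$. Since $x\tanh x\ge|x|-1$, it follows that

$$\xi(D_{G_1,G_2})\ge\|\xi\|_j-C\rho_j.$$

The left side is at most $CT\rho_j$ by (4.4) and (4.5). So $\|\xi\|_j\le CT\rho_j$, and (4.5) concludes. ∎

**Theorem 4.3.** *For $(\alpha,\gamma)\ne(\beta,\gamma_0)$, we have $\mathbb E\,d_\gamma(\hat\mu,\mu)\lesssim\ell_n(\gamma)v_n(\gamma)$. In the remaining case, $\mathbb E\,d_{\gamma_0}(\hat\mu,\mu)\lesssim v_n(\gamma_0)\log n$.*

*Proof.* We have $\mathbb E\mathcal L(\hat G)\le C$. Proposition 4.2 then settles the case $\gamma=d/2$ with $d$ even. In the other cases, (3.1) bounds the risk by a multiple of

$$\sum_j2^{-j\gamma}\rho_j\lesssim n^{-\frac12}\sum_{j\le J_0}2^{j(\frac d2-\gamma)}+n^{-\frac{\alpha+\gamma}{2\alpha+d}}+n^{-\frac s{2s+d}}\sum_{J_0<j\le J_1}2^{j(\gamma_0-\gamma)}+n^{-\frac{s\gamma}d}.$$

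Both sums on the right are geometric, and their end terms, with the prefactors, are $O(v_n(\gamma))$. For the first term of the second sum, this follows from

$$2^{J_0\gamma_0}n^{-\frac s{2s+d}}\le n^{-\frac\alpha{2\alpha+d}}\,n^{-\frac{(\beta-\alpha)d}{(2s+d)(2\alpha+d)}}.$$

A factor $\log n$ can thus appear only at $\gamma=d/2$ or $\gamma=\gamma_0$. At $\gamma_0$, the last factor above absorbs it when $\alpha<\beta$. ∎

**Corollary 4.4.** *In Model 1, suppose that $\beta$ is only known to lie in a compact interval $[\beta_-,\beta_+]\subset(0,\infty)$. For each $t\ge1$ there is an estimator, depending on neither $\beta$ nor $\gamma$, with the following property. With probability at least $1-C/t$, its $d_\gamma$ error is at most $Ct$ times the bound of Theorem 4.3 for all $\gamma>0$.*

The proof is in Appendix A.2.

## 5. Optimality and tractability

### 5.1. Lower bounds

**Theorem 5.1.** *In both models, $\mathcal R_n(\gamma)\gtrsim\ell_n(\gamma)v_n(\gamma)$ for all $\gamma>0$. If $d\ge2$, then also $\mathcal R_n(\gamma_0)\gtrsim(\log n/n)^{s/(2s+d)}$.*

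The proof is in Appendix B. Note that $v_n(\gamma_0)=n^{-s/(2s+d)}$ when $\alpha=\beta$. The second bound uses self-intersections: about $\log n$ layers of the generator cover the same cube, and each layer hides the perturbations of the others.

The exceptional order can be included at the price of a non-explicit penalty.

**Corollary 5.2.** *In each model, there is a single estimator of the form $P_G$, $G\in\mathcal G$, whose risk is $O(\mathcal R_n(\gamma))$ for every $\gamma>0$.*

*Proof.* Let $\check\mu$ have maximal $d_{\gamma_0}$ risk at most $2\mathcal R_n(\gamma_0)$. Minimize $\mathcal L(G)+d_{\gamma_0}(P_G,\check\mu)/\mathcal R_n(\gamma_0)$ to within $1$. This criterion has bounded expectation at $\bar G$, because $d_{\gamma_0}(P_{\bar G},\mu)\lesssim\varepsilon^{\gamma_0}\lesssim\mathcal R_n(\gamma_0)$. So both of its terms have bounded expectation at the minimizer. The second term handles $\gamma_0$. The first handles all other orders, by the proof of Theorem 4.3 and by Theorem 5.1. ∎

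### 5.2. A polynomial-time estimator

As in [SAL], the problem (1.1) is not convex. With (4.2), the inner maximization is not concave either. To obtain a guarantee on running time, we replace the fine-scale tests by a convex relaxation.

**Proposition 5.3.** *In Model 1 with $s\le d/2$, for each $j\le J_1$ one can compute in time $n^C$ numbers $\hat b_{jk}$ such that $\mathbb E\sum_{k\in I_j}|\hat b_{jk}-\mu(B_{jk})|\le C(\log n)^2\rho_j$.*

The proof is in Appendix C.

*Proof of Theorem 2.2.* Let $\tilde\mu$ minimize $\sum_{j\le J_1}\rho_j^{-1}\sum_k|\nu(B_{jk})-\hat b_{jk}|$ over the probability measures $\nu$ on a grid of $\Omega$ with mesh of order $\varepsilon$. This is a linear program of polynomial size. Comparison with the discretization of $\mu$ gives

$$\mathbb E\sum_{j\le J_1}\rho_j^{-1}\|\tilde\mu-\mu\|_j\le C(\log n)^3.$$

The proof of Theorem 4.3 shows that $\max_j2^{-j\gamma}\rho_j\lesssim v_n(\gamma)$. Now apply (3.1), in which the scales $j>J_1$ contribute $O(n^{-s\gamma/d})$. ∎

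## Discussion

Simultaneous optimality of a GAN does not require a regular support. It is enough to test each scale with discriminators of the right complexity, and to weight each test by its statistical accuracy. The cost is a latent sample of polynomial size, where [SAL] use $m=n$; these points are simulated.

Two questions remain open. We have not determined the power of $\log n$ in $\mathcal R_n(\gamma_0)$ when $\alpha=\beta$. We also do not know whether Theorem 2.2 holds for $\beta+1>d/2$. The exponent in its running time depends on $d$, $p$ and $\beta$, and we make no claim of practical efficiency.

## Appendix A. Proofs for Section 4

### A.1. Proof of Lemma 4.1

Condition on the latent points, and let $Z_j=\rho_j^{-1}\sup_{D\in\mathcal D_j}|(\mu_n-\mu)(D)|$. We first show that $\mathbb EZ_j\le C$ for each class.

*Coarse scales.* Since $g^\star$ is Lipschitz, $\mu(B_{jk})>0$ for at most $C2^{jd}$ indices $k$. Hence

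$$\mathbb E\|\mu_n-\mu\|_j\le\sum_k\sqrt{\mu(B_{jk})/n}\le C\rho_j.$$

*Fine scales.* We have

$$B_{jk}+2^{-j}|\nabla B_{jk}|+2^{-j}|\nabla\omega_{jk}|\le C\omega_{jk},$$

and in particular $|t_k|\le C$. Move $G$ along a segment with increment $(\Delta g,\Delta\zeta)$. The derivatives of the numerator and of the denominator of $t_k$ are then both at most $C(2^j\|\Delta g\|_\infty+\|\Delta\zeta\|_\infty)$ times the denominator. By (4.1), $D_{G,G'}$ changes uniformly by at most

$$C\big(2^{l_js}\|\Delta g\|_\infty+2^{l_j\alpha}\|\Delta\zeta\|_\infty\big).$$

The same holds for $G'$. By Lemma 3.2, $\mathcal D_j$ has uniform $t$-entropy at most $C2^{l_jd}\log(2/t)$. Dudley's bound gives $\rho_j\mathbb EZ_j\le C(2^{l_jd}/n)^{1/2}\le C\rho_j$.

*The critical class.* On $V=\mathrm{span}(B_{j_*k}:k\in I_{j_*})$, consider the quadratic forms

$$a(f)=\mu(f^2),\qquad b(f)=\sum_{i=0}^{d/2}\|F_i\|^2_{L^2(\lambda)},\qquad\text{where }F_i=(\nabla^if)\circ g^\star.$$

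Then $a\le Kb$, and $b\le C$ on $\mathcal D_*$. The chain rule gives $|\nabla F_i|\le C|F_{i+1}|$.

Cut $\mathbb T^d$ into $M^d$ equal cubes, and require each $F_i$ with $i<d/2$ to have mean zero on each cube. This defines a subspace of codimension at most $CM^d$. On this subspace, $d/2$ applications of Poincaré's inequality give $a(f)\le CM^{-d}b(f)$.

Take a $b$-orthonormal basis $(f_r)$ of $V/\ker b$ that diagonalizes $a$, with decreasing eigenvalues. By the min–max principle, $a(f_r)\le C/r$. By Cauchy–Schwarz,

$$\rho_*^2\,\mathbb EZ_*^2\le C\sum_r\mathbb E\big[(\mu_n-\mu)(f_r)^2\big]\le\frac Cn\sum_{r\le\dim V}\frac1r\le\frac{C\log n}n.$$

*The maximum over scales.* The functions in $\mathcal D_j$ are bounded by $1$, so the Efron–Stein inequality gives $\operatorname{Var}Z_j\le C/(n\rho_j^2)$. Since $\sqrt n\rho_j\ge2^{j\gamma_0}$ for $j\le J_1$,

$$\mathbb E\max_{j\le J_1}Z_j\le\max_{j\le J_1}\mathbb EZ_j+C\sum_{j\le J_1}(\sqrt n\rho_j)^{-1}\le C.\tag{A.1}$$

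Adding $Z_*$ completes the proof. ∎

### A.2. Proof of Corollary 4.4

Take a grid of $[\beta_-,\beta_+]$ that starts at $\beta_-$ and has mesh $1/\log n$. Choose $N,A,\varepsilon,L,m$ valid for the whole interval. Each grid value $b$ defines a loss $\mathcal L^b$ and a class $\mathcal G^b$, and these classes decrease with $b$. Let $\hat b$ be the largest $b$ for which some $G\in\mathcal G^b$ satisfies $\mathcal L^{b'}(G)\le t$ for all grid values $b'\le b$. Output $P_G$ for such a $G$, or any law if no $b$ qualifies.

Define $Z$ using the discriminators of all grid values. The coarse and critical classes and their weights do not depend on $b$. There are $O((\log n)^2)$ fine classes, each with $\sqrt n\rho_j\ge n^c$. So (A.1) still gives $\mathbb EZ\le C$.

Let $b$ be the largest grid value not exceeding $\beta$. On the event $\{CZ\le t\}$, the pair $\bar G$ shows that $\hat b\ge b$. The selected $G$ then lies in $\mathcal G^b$ and has $\mathcal L^b(G)\le t$, so Proposition 4.2 applies at smoothness $b$. Replacing $b$ by $\beta$ changes each $\rho_j$ by a uniformly bounded factor. Conclude by summing as in Theorem 4.3 and by Markov's inequality. ∎

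## Appendix B. Proof of Theorem 5.1

Since $\mathcal R_n$ is nonincreasing in $n$, we may assume that $n$ is large. Lower bounds for Model 1 also hold for Model 2.

### B.1. Two lemmas

Fix an integer $N'>s\vee(\gamma+1)$. Take an orthonormal wavelet $\psi_0$ of class $C^{N'}$ supported in $(0,S)$ for some integer $S$ (Daubechies, 1988), and let $\psi=\psi_0(S\,\cdot)/\|\psi_0\|_\infty$. For a dyadic box $Q$, let $\Psi_Q$ be $\psi^{\otimes d}$ transported affinely from $[0,1]^d$ to $Q$. These functions are pairwise orthogonal, and $\|\Psi_Q\|_2^2=c_\psi|Q|$ with $0<c_\psi\le1$.

Let $\mathcal Q_1,\dots,\mathcal Q_J$ be distinct partitions of $Q_0=[0,1/2]^d$, where $\mathcal Q_i$ consists of translates of one dyadic box of volume $b_i$. For a small constant $c_0\le1/4$ and signs $\theta_Q$, set

$$a_i=c_0(nb_i)^{-1/2},\qquad\phi_\theta=\sum_{i=1}^Ja_i\sum_{Q\in\mathcal Q_i}\theta_Q\Psi_Q.$$

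We identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}\subset\mathbb R^p$.

**Lemma B.1.** *Let $\nu$ be a nonnegative measure, $\Lambda$ an invertible $d\times d$ matrix, and $t_1,\dots,t_J>0$. Suppose that for every $\theta$:*

1. *$|\phi_\theta|\le1/2$, and $\mu_\theta=\nu+\Lambda_\#\big((1+\phi_\theta)\mathbf 1_{Q_0}dx\big)$ belongs to the model;*
2. *there are $z_Q\in\{0,1\}$, with at most one eighth of them zero in each $\mathcal Q_i$, such that $f_\theta=\sum_it_i\sum_{Q\in\mathcal Q_i}z_Q\theta_Q\Psi_Q$ satisfies $\|f_\theta\circ\Lambda^{-1}\|_{\mathcal H^\gamma}\le C$.*

*Then $\mathcal R_n(\gamma)\gtrsim\sum_it_ia_i$.*

*Proof.* We use Assouad's method. If $\theta$ and $\theta'$ differ in one sign, then $\chi^2(\mu_\theta,\mu_{\theta'})\le8c_0^2/n\le1/(2n)$. By Pinsker's inequality, the laws of the two samples are within $1/2$ in total variation. So, for uniform $\theta$, any guess of a given sign is wrong with probability at least $1/4$.

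Given an estimator $\hat\mu$, let $\mu_{\hat\theta}$ be a member of the family nearest to it. Let $F_i$ be the fraction of wrong signs of $\hat\theta$ in $\mathcal Q_i$. By orthogonality,

$$2d_\gamma(\hat\mu,\mu_\theta)\ge d_\gamma(\mu_{\hat\theta},\mu_\theta)\ge C^{-1}\int f_\theta(\phi_\theta-\phi_{\hat\theta})\ge c\sum_it_ia_i\big(F_i-\tfrac18\big).$$

Take expectations and use $\mathbb EF_i\ge1/4$. ∎

To check condition 2, we use an elementary fact. Suppose that $\|\nabla^kf_i\|_\infty\le Cr_i^{\gamma-k}$ for $0\le k\le\lceil\gamma\rceil$, with $r_i\le1$. Then each $f_i$ is bounded in $\mathcal H^\gamma$. If $\gamma\notin\mathbb N$ and the $r_i$ differ pairwise by factors of at least $2$, then so is $\sum_if_i$. To see this, split the sum at $r_i\approx|x-y|$ when estimating an increment.

**Lemma B.2.** *Let $\Phi$ be a $C^{N'}$ function supported in $Q_0$, with $\|\nabla^k\Phi\|_\infty\le ah^{1-k}$ for $0\le k\le N'$, where $a\le1/2$ and $h\le1$. Then there is a diffeomorphism $T=\mathrm{Id}+\tau e_1$, equal to the identity outside $Q_0$, that pushes $dx$ to $(1+\partial_1\Phi)dx$ and satisfies $\|\tau\|_{\mathcal H^s}\le Cah^{-\beta}$.*

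*Proof.* The map $\mathrm{Id}+\Phi e_1$ is increasing in $x_1$, with Jacobian $1+\partial_1\Phi\ge1/2$. Let $T$ be its inverse. Rescaling to $h=1$ and differentiating $\tau=-\Phi\circ T$ gives $\|\nabla^k\tau\|_\infty\le Cah^{1-k}$ for $k\le N'$, which implies the claim. ∎

We apply this lemma with $\Phi=\int_{-\infty}^{x_1}\phi_\theta$. Because $\int\psi=0$, the primitive of each $\Psi_Q$ is supported in $Q$.

### B.2. The three powers of $n$

Let $\chi$ be a smooth cutoff, equal to $1$ on $Q_0$ and supported in $(-1/4,3/4)^d$. For $0<\sigma\le1$, let $\Lambda=c_1\operatorname{diag}(\sigma,1,\dots,1)$ and $g_\sigma(u)=\chi(u)\Lambda u$, extended periodically. Choose $c_1$ so that $g_\sigma\in\mathcal H^s_{K/2}$. For $T$ as in Lemma B.2,

$$g_\sigma\circ T=g_\sigma+c_1\sigma\tau e_1.$$

Take $J=1$ and cubes of dyadic side $h\le1/2$ with $nh^d\ge1$. Set $\sigma=1\wedge h^\beta(nh^d)^{1/2}$. Then $\sigma\|\tau\|_{\mathcal H^s}\le Cc_0$, so $g_\sigma\circ T\in\mathcal H^s_K$ for $c_0$ small, and condition 1 holds. Condition 2 holds with $z\equiv1$ and $t_1=(\sigma h)^\gamma$. Thus

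$$\mathcal R_n(\gamma)\gtrsim(\sigma h)^\gamma(nh^d)^{-1/2}.$$

The choices $h=1/2$, $h\asymp n^{-1/(2\beta+d)}$ and $h\asymp n^{-1/d}$ give the three terms of $v_n(\gamma)$ in Model 1.

In Model 2, also take $\sigma=1$, $h\asymp n^{-1/(2\alpha+d)}$ and the pairs $(g_1,1+\phi_\theta)$. They are admissible for $c_0$ small, since $K>1$. They give the bound $n^{-(\alpha+\gamma)/(2\alpha+d)}$.

### B.3. The order $\gamma=d/2$

Let $\mathcal Q_i$ consist of cubes of side $2^{-i}$, for $1\le i\le J=\lfloor\log_2n/(2N'+d)\rfloor$. Then $a_i=c_02^{id/2}n^{-1/2}$ and $\sum_ia_i2^{iN'}\le Cc_0$. Lemma B.2 with $h=1$, and the generators $g_1\circ T$, give condition 1.

If $d$ is odd, then $\gamma\notin\mathbb N$. Taking $z\equiv1$ and $t_i=2^{-id/2}$ gives $\mathcal R_n(d/2)\gtrsim J/\sqrt n$.

If $d=2k$, we use a stopping rule in the spirit of Ajtai, Komlós and Tusnády (1984). Define recursively

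$$f_i=2^{-ik}\sum_{Q\in\mathcal Q_i}z_Q\theta_Q\Psi_Q,\qquad H_i=\sum_{i'<i}\nabla^kf_{i'},$$

where $z_Q=1$ for $Q\in\mathcal Q_i$ exactly when $\sup_Q|H_i|\le\Gamma\sqrt J$. By induction, $\|H_{J+1}\|_\infty\le\Gamma\sqrt J+C$. The derivatives of $\sum_if_i$ of order less than $k$ are bounded by $C$.

For $i\le i'$, one integration by parts gives $|\int\nabla^kf_i\cdot\nabla^kf_{i'}|\le C2^{i-i'}$. Hence $\|H_i\|_2^2\le CJ$, with $C$ independent of $\Gamma$. Moreover $H_i$ is $C2^i$-Lipschitz, so $|H_i|\ge\Gamma\sqrt J-C$ throughout any cube of $\mathcal Q_i$ with $z_Q=0$. For a large constant $\Gamma$, such cubes therefore make up at most one eighth of $\mathcal Q_i$.

Condition 2 thus holds with $t_i=2^{-ik}/\sqrt J$, and $\mathcal R_n(d/2)\gtrsim\sqrt{J/n}$.

### B.4. The order $\gamma_0$, for $d\ge2$

Let $H$ be dyadic with $M=H^{-d}\asymp n^\delta$, for a small fixed $\delta>0$. Let $J$ be the largest power of two not exceeding $\frac14\log_2M$. Put $P=M/J\ge4^J$ and $n'=n/(JM)$. For $1\le i\le J$, set

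$$\sigma_i=2^i/P,\qquad A_i=\operatorname{diag}(\sigma_i,2^{-i},1,\dots,1).$$

Let $h_i$ be the least dyadic number with $h_i^\beta(n'h_i^d)^{1/2}\ge\sigma_i$. Then $h_i$ is nondecreasing in $i$, and $h_i\lesssim n'^{-1/(2\beta+d)}$.

Let $\mathcal Q_i$ consist of translates of $h_iA_i[0,1]^d$. The shortest side of these boxes is $\sigma_ih_i$, which at least doubles from each $i$ to the next. Also

$$Ja_i=c_0(n'h_i^d)^{-1/2}\le c_0h_i^\beta/\sigma_i,\tag{B.1}$$

and this tends to $0$ uniformly in $i$ if $\delta$ is small.

For each $i$, the cube $Q_0$ is tiled by $P$ translates $y+A_iQ_0$. This gives $M$ tiles in all. Assign them bijectively to the $M$ latent cubes $H(k+[-1/4,3/4)^d)$. On the cube assigned to $y+A_iQ_0$, define

$$g_\theta(H(k+v))=c_1H^s\chi(v)\big(y+A_iT(v)\big).$$

Here $T$ comes from Lemma B.2, for the perturbation of amplitude $Ja_i$ on cubes of side $h_i$ that carries the signs of this tile.

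We have $A_iT(v)=A_iv+\sigma_i\tau(v)e_1$, and $\sigma_i\|\tau\|_{\mathcal H^s}\le C$ by (B.1). The factor $H^s$ compensates for the rescaling, and each piece vanishes near the boundary of its cube. So $g_\theta\in\mathcal H^s_K$ for $c_1$ small.

Before the dilation $\Lambda=c_1H^s\mathrm{Id}$, the points $v\in Q_0$ of the cubes of type $i$ contribute the density $1/J+a_i\sum_{Q\in\mathcal Q_i}\theta_Q\Psi_Q$ on $Q_0$. The remaining mass does not depend on $\theta$. Summing over $i$ gives condition 1.

Since $\gamma_0<1$, condition 2 holds with $z\equiv1$ and $t_i=(H^s\sigma_ih_i)^{\gamma_0}$. Finally, $\sigma_ih_i\asymp\sqrt{n'}\,h_i^{s+d/2}$ and $(s+d/2)\gamma_0=d/2$. Therefore

$$\sum_it_ia_i\asymp H^{s\gamma_0}\,n'^{-(1-\gamma_0)/2}=(Mn')^{-\frac s{2s+d}}=(J/n)^{\frac s{2s+d}}.$$

As $J\asymp\log n$, this completes the proof. ∎

## Appendix C. Proof of Proposition 5.3

For $j\le J_0$, take $\hat b_{jk}=\mu_n(B_{jk})$. Now fix $J_0<j\le J_1$, and write $I=I_j$ and $\rho=\rho_j=2^{j\gamma_0}n^{-s/(2s+d)}$. Set

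$$l_-=\lceil j/s\rceil,\qquad l_+=l_j,\qquad\delta_l=2^{j-ls},\qquad M=2^{l_-d}.$$

Then $l_-\le l_+$, $\delta_{l_-}\asymp1$ and $\delta_{l_+}\asymp\rho$. Since $s\le d/2$,

$$M/n\asymp\rho^{2+d/s}\le\rho^4.\tag{C.1}$$

Vectors indexed by $I$ are viewed as measures, and operations on them are coordinatewise.

### C.1. An invertible smoothing

Let $W$ be the transition matrix on the box $I$ that moves to each neighbour with probability $1/(2p)$ and otherwise stays in place. Then

$$\Pi=(2\,\mathrm{Id}-W)^{-1}=\sum_{t\ge0}2^{-t-1}W^t$$

is a transition matrix. The identity $\Pi=(\mathrm{Id}+W\Pi)/2$ gives $\Pi(k,y)\ge\Pi(k',y)/(4p)$ for neighbours $k,k'$. So the Markov kernel $\kappa(x,y)=\sum_kB_{jk}(x)\Pi(k,y)$ satisfies $|\nabla_x\kappa|\le C2^j\kappa$ on $\Omega$, and

$$\kappa(x,y)\le e^{C2^j|x-x'|}\kappa(x',y)\qquad(x,x'\in\Omega).\tag{C.2}$$

Put $q=\int\kappa(x,\cdot)\,d\mu(x)$. Then $(\mu(B_{jk}))_k=q(2\,\mathrm{Id}-W)$, and this linear map has $\ell^1$ norm at most $3$. It therefore suffices to estimate $q$ in $\ell^1$. Let $q'$ and $q''$ be the averages of $\kappa(X_i,\cdot)$ over the two halves of the sample.

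For $l_-\le l\le l_+$, we build a dictionary $\mathcal N_l$. Take a polynomial map $[0,1]^d\to\mathbb R^p$ of degree less than $s$, with coefficients in $\varepsilon\mathbb Z\cap[-K,K]$. Evaluate it on a regular grid of mesh of order $\varepsilon$, and project the values onto $\Omega$. Average $\kappa(x,\cdot)$ over the resulting points $x$, and multiply by $2^{-ld}$. The vectors so obtained form $\mathcal N_l$, and there are at most $n^C$ of them.

For a latent dyadic cube $Q$ of level $l$, let $q_Q=\int_Q\kappa(g^\star(u),\cdot)\,du$. By Taylor's formula, (C.2) and $\varepsilon\lesssim2^{-ls}$, there is $\nu_Q\in\mathcal N_l$ with

$$e^{-C\delta_l}q_Q\le\nu_Q\le e^{C\delta_l}q_Q.\tag{C.3}$$

In particular, $C_1^{-1}q_Q\le\nu_Q\le C_1q_Q$ for a constant $C_1$.

### C.2. A greedy envelope

Let $\tau=(Mn)^{-1/2}$, and start from $w\equiv1/|I|$. As long as there is $\nu\in\mathcal N_{l_-}$ for which the set $E=\{\nu>2w\}$ satisfies

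$$q'(E)\ge\tau+\nu(E)/(4C_1),$$

replace $w$ by $\nu$ on $E$.

An updated coordinate at least doubles and stays at most $1$. So the sum of $q'(E)$ over all steps is at most $\log_2|I|$. The procedure therefore stops after at most $C\tau^{-1}\log n$ steps, with $\|w\|_1\le C\log n$. Its output belongs to a deterministic family of at most $\exp(C\tau^{-1}(\log n)^2)$ vectors.

For $Q$ of level $l_-$, let $E_Q=\{\nu_Q>2w\}$, and put $b=\sum_Qq_Q\mathbf 1_{E_Q}$. The stopping rule gives

$$\sum_Qq'(E_Q)\le M\tau+\|b\|_1/4.\tag{C.4}$$

Write $X_i=g^\star(V_i)$ with $V_i$ uniform, and let $Q_i$ be the cube of level $l_-$ containing $V_i$. For fixed $w$, the variables $\kappa(X_i,E_{Q_i})$ are i.i.d. in $[0,1]$ with mean $\|b\|_1$. Their average over the first half of the sample is at most the left side of (C.4).

Apply Chernoff's bound and a union bound over $w$. With probability at least $1-1/n$, either $\|b\|_1\le C(\log n)^2/(n\tau)$, or this average is at least $\|b\|_1/2$. In the second case, (C.4) gives $\|b\|_1\le4M\tau$. By (C.1),

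$$\mathbb E\|b\|_1\le C(\log n)^2\sqrt{M/n}\le C(\log n)^2\rho^2.\tag{C.5}$$

### C.3. A concave program

Condition on $w$. Call a *mask* any vector $\mathbf 1_{\{\nu\le2w\}}$ with $\nu\in\mathcal N_{l_-}$. The candidate atoms are as follows:

- at level $l_-$, a mask times an element of $\mathcal N_{l_-}$;
- at level $l>l_-$, a mask times $\nu_1+\dots+\nu_{2^d}-\nu_0$, where $\nu_0\in\mathcal N_{l-1}$ and $\nu_1,\dots,\nu_{2^d}\in\mathcal N_l$.

For a large constant $C_2$, let $\mathcal A_l$ consist of $0$ and of the candidates $\phi$ that satisfy

$$|\phi|\le C_2\delta_lw,\qquad\|\phi\|_1\le C_2\delta_l2^{-ld}.\tag{C.6}$$

Then $|\mathcal A_l|\le n^C$. Let $\hat f$ maximize, to within $1/n$, the function

$$\sum_{y\in I}\big[(q''+w)\log(f+w)-f\big](y)$$

over the set

$$\mathcal C=\Big\{f\in\sum_{l=l_-}^{l_+}2^{ld}\operatorname{conv}(\mathcal A_l):\ f\ge0,\ \|f\|_1\le1\Big\}.$$

In terms of the mixing weights, this is a concave program with polynomially many variables and linear constraints, and with polynomially bounded derivatives. It can be solved in polynomial time.

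*A good feasible point.* Give each latent cube the mask $\mathbf 1_{I\setminus E_Q}$ of its ancestor $Q$ of level $l_-$. Let $f_0$ be the sum of the masked vectors $\nu_{Q'}$ over the cubes $Q'$ of level $l_+$. Telescoping from parents to children writes $f_0$ as a sum of at most $2^{ld}$ candidates at each level $l$.

These candidates satisfy (C.6). This follows from (C.3), because on the mask we have $q_{Q'}\le q_Q\le2C_1w$ for all $Q'\subset Q$. Thus $f_0\in\mathcal C$. Moreover, $e^{-C\rho}(q-b)\le f_0\le e^{C\rho}(q-b)$, so

$$\|f_0-q\|_1\le C\rho+\|b\|_1,\qquad\|\sqrt{f_0}-\sqrt q\|_2^2\le C(\rho^2+\|b\|_1).\tag{C.7}$$

*The basic inequality.* For $f\ge0$, let

$$\mathcal K(f)=\sum_y\Big[(q+w)\log\frac{q+w}{f+w}-q+f\Big](y).$$

The ratio $x=(q+w)/(f+w)$ is at most $1+|I|$. In this range, $(\sqrt x-1)^2\le x\log x-x+1\le C(\log n)(\sqrt x-1)^2$. Hence

$$\|\sqrt{f+w}-\sqrt{q+w}\|_2^2\le\mathcal K(f)\le C(\log n)\|\sqrt f-\sqrt q\|_2^2.\tag{C.8}$$

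We use the midpoint argument for likelihoods (van de Geer, 2000). Put $\bar f=(\hat f+f_0)/2$ and $F_f=\log\big(1+f/(f_0+2w)\big)$. By concavity, the objective at $\bar f$ is at least its value at $f_0$ minus $1/n$. This reads

$$\mathcal K(\bar f)\le\mathcal K(f_0)+1/n+(q''-q)(F_{\hat f}-F_{f_0}).\tag{C.9}$$

*The empirical process.* Let $S=\{b\le q/2\}$. We have $q(I\setminus S)\le2\|b\|_1$, and $0\le F_f\le C\log n$ for $f\in\mathcal C$. So $I\setminus S$ contributes at most $C\|b\|_1\log n$ to the expectation of the last term in (C.9).

On $S$ we have $q\le Cf_0$. For $\phi\in\mathcal A_l$, (C.6) shows that $\tilde\phi=\phi\mathbf 1_S/(f_0+2w)$ satisfies

$$|\tilde\phi|\le C\delta_l,\qquad q(\tilde\phi^2)\le C\sum_y\phi(y)^2/w(y)\le C\delta_l^22^{-ld}.$$

Draw $Y_i\sim\kappa(X_i,\cdot)$ independently for the second half of the sample. The $Y_i$ are i.i.d. with law $q$, and $q''$ is the conditional expectation of their empirical measure. Let $\epsilon_i$ be independent random signs. We apply in turn Jensen's inequality, symmetrization, contraction for $t\mapsto\log(1+t_+)$, and Bernstein's maximal inequality. Since $2^{ld}\le Cn$, this gives

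$$\mathbb E\sup_{f\in\mathcal C}|(q''-q)(F_f\mathbf 1_S)|\le C\sum_l2^{ld}\,\mathbb E\max_{\phi\in\mathcal A_l}\Big|\frac1n\sum_i\epsilon_i\tilde\phi(Y_i)\Big|\le C\log n\sum_{l=l_-}^{l_+}\delta_l\sqrt{2^{ld}/n}.$$

Because $s\le d/2$, the terms of the last sum are nondecreasing in $l$. The final one is $O(\rho^2)$, so the whole expression is at most $C(\log n)^2\rho^2$.

Combining this bound with (C.5) and (C.7)–(C.9) gives $\mathbb E\mathcal K(\bar f)\le C(\log n)^3\rho^2$. By Cauchy–Schwarz, (C.8) and $\|w\|_1\le C\log n$, we obtain $\mathbb E\|\bar f-q\|_1\le C(\log n)^2\rho$. The same bound holds for $\hat f=2\bar f-f_0$, by (C.5) and (C.7). It remains to set $(\hat b_{jk})_k=\hat f\,(2\,\mathrm{Id}-W)$. ∎
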